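\documentclass[english,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{question}[subsubsection]{Question}
\numberwithin{equation}{subsection}

\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}

\title[Stratifications of higher order]{Hensel minimality: Stratifications of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

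\begin{document}

\begin{abstract}
A t-stratification describes a definable set in a valued field up to first order. We prove that t-stratifications of every finite order exist in every 1-h-minimal field of equicharacteristic zero. Each ball that avoids the strata of dimension less than $d$ is definably foliated by graphs of dimension at least $d$ that lie in strata. These graphs, their pairwise differences, and the restrictions to them of given definable functions all satisfy Taylor estimates of the prescribed order. Order two gives the quadratic refinement asked for by Cubides Kovacsics and Halupczok, and yields Lipschitz stratifications with no loss in the Lipschitz constant. We also deduce a higher order Verdier condition over $\RR$, $\CC$ and the $p$-adic fields.
\end{abstract}

\maketitle

\section{Introduction}

A basic form of tameness in real and complex geometry is that a set can be cut into finitely many strata, along each of which it looks locally like a product. The content of such a statement lies in the quality of the product structure. Whitney's and Verdier's conditions \cite{Verdier} give topological triviality. Mostowski's Lipschitz stratifications give bi-Lipschitz triviality. Their existence is a difficult theorem, proved for complex analytic sets \cite{Mos}, subanalytic sets \cite{Par}, and polynomially bounded or power-bounded o-minimal structures \cite{NV,HY}. In another direction, Parusi\'nski and P\u{a}unescu constructed trivializations that are analytic along the strata \cite{PP}.

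For valued fields of equicharacteristic zero, the corresponding notion is Halupczok's t-stratification \cite{Hal}. It asks that on every ball disjoint from the strata of dimension less than $d$, the set becomes translation invariant in $d$ directions after a change of coordinates that preserves leading terms of differences. Cluckers, Halupczok and Rideau-Kikuchi showed that t-stratifications exist under 1-h-minimality \cite[Sec.\,5.5]{CHR}. This is a first order statement. The error is smaller than the main term, but one is not told how much smaller.

Lipschitz geometry needs more. For this reason Cubides Kovacsics and Halupczok introduced $\mathrm{t}^2$-stratifications \cite{CH}, and showed that these are valuative Lipschitz stratifications in the sense of \cite{HY}. They proved existence for algebraically closed fields with analytic structure, by constructing trivializations with analytic arcs, and asked whether existence holds under 1-h-minimality \cite[Question~7.3.1]{CH}. Stratifications of higher order are also one of the stated motivations for Vermeulen's work on higher-dimensional geometry \cite{Ver}. There the Jacobian property of functions on $K^\ell$ is made uniform in the scale, assuming $\ell$-h-minimality.

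The aim of this article is to construct such stratifications, to every order and in every dimension, from 1-h-minimality alone.

\subsection{Main results}
Our main result is Theorem~\ref{thm:main}. Fix an order $r$ and a definable family of functions on $K^n$. The theorem provides a definable partition $S_0,\dots,S_n$ of $K^n$ with the following property. If $d$ is least such that an open ball $B$ meets $S_d$, then $B$ is definably foliated by $d$-dimensional graphs, each contained in a stratum. Up to order $r$, these graphs satisfy the Cauchy and Taylor estimates that they would satisfy if they were analytic on the whole ball. So do the given functions along each graph. Most importantly, so does the difference of any two graphs, relative to its own size, however small that is. Theorem~\ref{thm:family} is the corresponding triviality statement for definable families.

For $r=2$ we obtain a straightening map whose relative error is at most $\lambda$ on a subball of relative radius $\lambda$ (Corollary~\ref{cor:quadratic}). This supplies the quadratic refinement asked for in \cite{CH}. Our definitions are phrased differently from those of \cite{CH}, so we state and prove the second order properties directly, and use no result from that paper. We then show that Lipschitz vector fields tangent to the strata extend from any skeleton to all of $K^n$, with the same Lipschitz constant (Corollary~\ref{cor:lipschitz}). Over $\RR$ and $\CC$ this type of extension property, with a loss in the constant, is the one that characterizes Lipschitz stratifications; see \cite{Par}. Finally, we obtain a Verdier condition of order $r$ for real, complex and $p$-adic definable sets (Corollary~\ref{cor:local}).

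The construction of a trivialization by repeatedly subtracting nearby centres goes back to \cite{Hal,HY}. The obstacle to higher order estimates is a circularity. Subtracting a centre changes the functions to be estimated. This creates new singularities, which ask for new centres. We break the circle with Proposition~\ref{prop:joint}, which says that over a generic box, Taylor bounds in the fibres imply Taylor bounds in all variables. The proof does not assume the existence of t-stratifications, and so it also gives a new proof of that result.

\subsection{Outline}
Section~\ref{sec:statement} contains the definitions and the main theorems. In Section~\ref{sec:generic} we study generic boxes and prove Proposition~\ref{prop:joint}. In Section~\ref{sec:atlas} we construct, by induction on the dimension, the coordinates in which the foliations are defined. The corollaries are in Section~\ref{sec:corollaries}, and Section~\ref{sec:questions} lists some questions.

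\section{Stratifications of higher order}\label{sec:statement}

\subsection{Definitions and setting}
Let $K$ be a non-trivially valued field of equicharacteristic zero, in a language $\cL$ containing the language of valued fields. We assume that its theory is 1-h-minimal \cite[Def.\,2.3.3]{CHR}. This is preserved by naming elements of $K$ \cite[Lem.\,2.4.1]{CHR}.

We use the notation of \cite{CHR,Ver}. The valuation $|\cdot|\colon K\to\Gamma_K=\Gamma_K^\times\cup\{0\}$ is written multiplicatively, and $K^n$ carries the maximum norm. The open and closed balls of radius $R$ around $x$ are $B_{<R}(x)$ and $B_{\le R}(x)$. For $\lambda\le1$ in $\Gamma_K^\times$, the map $\rv_\lambda$ identifies $x$ and $x'$ when $x=x'$ or $|x-x'|<\lambda|x|$. We write $\rv\colon K\to\RV$ for $\rv_1$. For $A\subset K$, we denote by $\acl(A)\subset K$ the model-theoretic algebraic closure, which is a subfield.

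We need only the following consequences of 1-h-minimality.
\begin{itemize}
\item[(H1)] For every $(A\cup\RV)$-definable $X\subset K$ there is a finite non-empty $A$-definable set $C$ such that every ball disjoint from $C$ is contained in $X$ or disjoint from $X$. The maximal balls disjoint from $C$ have the form $c+\rv^{-1}(\xi)$ with $c\in C$.
\item[(H2)] Every finite $A$-definable subset of $K$ has an $A$-definable injection into some $\RV^k$ \cite[Lem.\,2.5.3]{CHR}. Together with (H1), this shows that $\acl(A)$ is the set of $(A\cup\RV)$-definable elements of $K$.
\item[(H3)] Let $f\colon K\to K$ be $(A\cup\RV)$-definable and let $r\ge1$. There is a finite $A$-definable set $C$ such that on every ball disjoint from $C$, the function $f$ is $r$ times differentiable, maps open balls onto open balls or points, and satisfies $|f(y)-f(x)|=|f'(x)||y-x|$ and
\[
\Big|f(y)-\sum_{i<r}\frac{f^{(i)}(x)}{i!}(y-x)^i\Big|\le|f^{(r)}(x)||y-x|^r.
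\]
See \cite[Lem.\,2.8.5, Thm.\,3.2.2, Cor.\,3.2.7]{CHR}.
\item[(H4)] The operator $\acl$ satisfies exchange, and it gives the dimension theory of definable sets \cite[Sec.\,5.3]{CHR}. In particular, a tuple has $\acl$-dimension less than $d$ over $A$ if and only if it lies in an $A$-definable set of dimension less than $d$.
\end{itemize}

\subsection{Taylor bounds}
A \emph{box} is a product $Z=Z_1\times\dots\times Z_m$ of open balls in $K$. We allow $m=0$. If the radii are $R_1,\dots,R_m$, we put $|t|_Z=\max_i|t_i|/R_i$ and $R^\alpha=\prod_iR_i^{\alpha_i}$. Thus $|x-y|_Z<1$ for all $x,y\in Z$.

The next definition is a scale-invariant form of the $T_r$-approximation of \cite{CCL}.

\begin{defn}
Let $\phi\colon Z\to K^s$ be a map on a box, let $r\ge1$ and let $M\in\Gamma_K$. We say that $\phi$ is \emph{$(r,M)$-bounded at $x\in Z$} if there is a polynomial map $P_x(t)=\sum_{|\alpha|<r}c_\alpha(x)t^\alpha$ such that $|c_\alpha(x)|R^\alpha\le M$ for all $\alpha$ and
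\[
|\phi(x+t)-P_x(t)|\le M|t|_Z^r\qquad\text{whenever }x+t\in Z.
\]
We write $\|\phi\|_r\le M$ if this holds at every $x\in Z$. We call $\phi$ \emph{$r$-regular} if $\|\phi\|_r\le|\phi(x)|$ for some $x\in Z$.
\end{defn}

The polynomial $P_x$ is unique. So for definable $\phi$ the coefficients $c_\alpha$ are definable, and all these conditions are first order. A bound of order $r$ implies the same bound for smaller orders. In particular it implies
\begin{equation}\label{eq:lip}
|\phi(y)-\phi(x)|\le M|y-x|_Z.
\end{equation}
Hence an $r$-regular map has constant norm, and an $r$-regular function has constant leading term.

\begin{lem}\label{lem:basic}
Suppose that $\|\phi\|_r\le M$ and $\|\psi\|_r\le M'$ on a box $Z$.
\begin{enumerate}
\item We have $\|\phi+\psi\|_r\le\max(M,M')$, and $\|\phi\psi\|_r\le MM'$ if $\psi$ takes values in $K$.
\item If $\ell$ is an affine map that sends a box $Y$ into $Z$, then $\|\phi\circ\ell\|_r\le M$ on $Y$.
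\item For $x,y\in Z$, the coefficient of $t^\alpha$ in $P_y(t)-P_x(t+y-x)$ has norm at most $MR^{-\alpha}|y-x|_Z^{r-|\alpha|}$. In particular, $|c_\alpha(y)-c_\alpha(x)|\le MR^{-\alpha}|y-x|_Z$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), add or multiply the Taylor polynomials and discard the terms of degree at least $r$. For (2), rescale so that all radii are $1$. The linear part of $\ell$ then has entries in $\cO_K$, and we substitute it in $P_x$. For (3), rescale in the same way and put $s=|y-x|$. The polynomial in question has norm at most $Ms^r$ whenever $|t|\le s$. Since the residue field is infinite, its coefficients of degree $k$ have norm at most $Ms^{r-k}$.
\end{proof}

Taking a difference gains a factor proportional to the step, at the cost of one order.

\begin{lem}\label{lem:difference}
Let $Z=U\times Z'$ be a box, where $U\subset K^d$ is an open ball of radius $R$. Let $\delta<R$, and let $H\subset B_{\le\delta}(0)\subset K^d$ be an open ball of radius $\delta$. If $\|\phi\|_{r+1}\le M$ on $Z$, then
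\[
\Delta(u,z,\eta)=\phi(u+\eta,z)-\phi(u,z)
\]
satisfies $\|\Delta\|_r\le M\delta/R$ on $Z\times H$.
\end{lem}

\begin{proof}
We may rescale so that $M=1$ and all radii of $Z$ are $1$. Identify $\eta$ with $(\eta,0)$. Fix $(x_0,\eta_0)\in Z\times H$, put $x_1=x_0+\eta_0$, and let
\[
Q(t,\tau)=P_{x_1}(t+\tau)-P_{x_0}(t),
\]
where the Taylor polynomials have degree at most $r$. All coefficients of $Q$ have norm at most $1$. Those of the monomials without $\tau$ have norm at most $\delta$, by Lemma~\ref{lem:basic}(3). So $Q$ satisfies the required coefficient bounds on $Z\times H$. Put $x=x_0+t$, $\eta=\eta_0+\tau$ and $s=\max(|t|,|\tau|/\delta)$. It suffices to prove that $|\Delta(x,\eta)-Q(t,\tau)|\le\delta s^r$, since we can then discard the terms of degree $r$ from $Q$.

If $|t|\le\delta$, the error is at most $\max(|t|,|\tau|)^{r+1}\le\delta s^r$. If $|t|>\delta$, we make three successive approximations:
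\[
\Delta(x,\eta)\approx P_x(\eta)-P_x(0)\approx P_{x_0}(t+\eta)-P_{x_0}(t)\approx Q(t,\tau).
\]
The first error is at most $\delta^{r+1}$. By Lemma~\ref{lem:basic}(3), the second is at most $\max_{1\le k\le r}|t|^{r+1-k}\delta^k$ and the third is at most $\max_{0\le k\le r}\delta^{r+1-k}|t|^k$. All three are at most $\delta|t|^r$.
\end{proof}

\subsection{The main theorems}
An \emph{$\RV$-family} on $K^n$ is a $\emptyset$-definable family $f=(f_\theta)_{\theta\in\RV^k}$ of functions $K^n\to K$. Finitely many $\RV$-families can be merged into one. As in \cite[Sec.\,2.5]{Ver}, a $\emptyset$-definable map $\chi\colon K^n\to\RV^k$ is encoded by the characteristic functions of its fibres. Note that an $r$-regular characteristic function is constant.

\begin{defn}
Let $B\subset K^n$ be an open ball of radius $R$. A \emph{foliation of $B$ of rank $d$ and order $r$} consists of a splitting $B=U\times W\subset K^d\times K^{n-d}$, after a permutation of the coordinates, and a definable equivalence relation on $B$. Its classes, the \emph{leaves}, must be graphs of maps $\gamma\colon U\to W$ such that
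\begin{itemize}
\item[(F1)] $\|\gamma-y\|_r\le R$ for every leaf $\gamma$ and every $y\in W$, and
\item[(F2)] $\gamma-\gamma'$ is $r$-regular for any two leaves $\gamma,\gamma'$.
\end{itemize}
The foliation is \emph{adapted to $f$} if $u\mapsto f_\theta(u,\gamma(u))$ is $r$-regular for every leaf $\gamma$ and every $\theta$.
\end{defn}

By \eqref{eq:lip}, the leaves are $1$-Lipschitz.

\begin{defn}
A \emph{t-stratification of order $r$ adapted to $f$} is a partition of $K^n$ into definable sets $S_0,\dots,S_n$, with $S_0\ne\emptyset$ and $\dim S_d\le d$, which has the following property. Let $B$ be an open ball and let $d$ be least such that $B$ meets $S_d$. Then $B$ has a foliation of rank $d$ and order $r$, adapted to $f$, each leaf of which lies in one of the sets $S_e$. We call $X_d=S_0\cup\dots\cup S_d$ the \emph{$d$-skeleton}.
\end{defn}

\begin{thm}\label{thm:main}
Let $K$ be a valued field of equicharacteristic zero with 1-h-minimal theory. For every $r\ge1$ and every $\RV$-family $f$ on $K^n$, there is a $\emptyset$-definable t-stratification of order $r$ adapted to $f$.
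\end{thm}

In the version for families, the base may be a box with arbitrary radii, and the whole fibre is trivialized.

\begin{thm}\label{thm:family}
Let $r\ge1$ and let $f$ be an $\RV$-family on $K^d\times K^m$, with $d\ge1$. There is a $\emptyset$-definable set $D\subset K^d$ of dimension less than $d$ with the following property. For every box $U$ disjoint from $D$, the set $U\times K^m$ is definably partitioned into graphs of maps $\gamma\colon U\to K^m$ such that all differences $\gamma-\gamma'$ and all functions $f_\theta(u,\gamma(u))$ are $r$-regular.
\end{thm}

Sections~\ref{sec:generic} and~\ref{sec:atlas} are devoted to the proofs. The partitions into leaves will come from finitely many $\emptyset$-definable families, so that the conclusions are first order. We may therefore assume in these two sections that $K$ is $|\cL|^+$-saturated.

\section{Generic boxes}\label{sec:generic}

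\subsection{Functions on generic boxes}
Let $A\subset K$ be finite. A box $U\subset K^d$ is \emph{generic over $A$} if every point of $U$ has $\acl$-dimension $d$ over $A$. When $A=\emptyset$ we simply say \emph{generic}. We call a map on $U$ $(A\cup\RV)$-definable if it is the restriction of such a map on $K^d$. The box itself need not be definable over these parameters.

The following lemma is a form of the Taylor approximation on boxes from \cite[Sec.\,5.6]{CHR}.

\begin{lem}\label{lem:generic}
Let $U\subset K^d$ be generic over $A$, with radii $R_1,\dots,R_d$. Let $c\colon U\to K$ be $(A\cup\RV)$-definable.
\begin{enumerate}
\item All points of $U$ have the same type over $A\cup\RV$.
\item The partial derivatives of $c$ exist on $U$, and $V=\max_iR_i|\partial_ic|$ is constant. We have $V\le|c|$, and $\|c-c(x)\|_r\le V$ for all $r$ and all $x\in U$. In particular, $c$ is $r$-regular for every $r$.
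\item If $V=R_l|\partial_lc|\ne0$, then $c(U)$ is an open ball of radius $V$. Moreover, $c$ maps every line segment of $U$ in the $l$-th coordinate direction bijectively onto $c(U)$, multiplying distances by $|\partial_lc|$.
\end{enumerate}
\end{lem}

Here a line segment is obtained by fixing all coordinates but one.

\begin{proof}
For $x\in U$, the factor $U_i$ contains no element algebraic over $A$ and the other coordinates of $x$. So (H1) and (H3) apply on the whole of each line segment. Changing one coordinate at a time gives (1). It also follows that all iterated partial derivatives of $c$ exist on $U$. They are $(A\cup\RV)$-definable, so they have constant leading terms.

If $c$ is zero on $U$ there is nothing more to prove. Otherwise, suppose that $R_i|\partial_ic|>|c|$. Moving $x_i$ by an element of norm $|c|/|\partial_ic|$ stays in $U$ and changes $c$ by an element of norm $|c|$. This contradicts the constancy of $\rv(c)$. Thus $V\le|c|$. Applying this to the derivatives of $c$ gives $R^\alpha|\partial^\alpha c|\le V$ for all $\alpha\ne0$.

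Now expand $c(x+t)$ in the first variable by (H3), to degree less than $r$. Expand the coefficient of $t_1^k$ in the second variable to degree less than $r-k$, and so on. Each remainder is bounded by $|\partial^\alpha c||t^\alpha|$ for some $\alpha$ with $|\alpha|=r$, and hence by $V|t|_U^r$. This proves (2).

For (3), each such segment is mapped bijectively onto an open ball of radius $V$ by (H3). By (2), the whole of $c(U)$ lies in one such ball.
\end{proof}

\subsection{From fibrewise to joint bounds}
We call a box $Z$ \emph{anchored} if $|z_i|\le R_i$ for all $z\in Z$ and all $i$. Each factor is then of the form $B_{<R}(0)$ or $\rv^{-1}(\xi)$. In particular, an anchored box is $\RV$-definable.

\begin{prop}\label{prop:joint}
Let $U$ be a generic box and $Z$ an anchored box. Let $\phi$ be the restriction to $U\times Z$ of an $\RV$-definable map. If $\|\phi(u,\cdot)\|_r\le M$ on $Z$ for one $u\in U$, then $\|\phi\|_r\le M$ on $U\times Z$.
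\end{prop}

The box $U\times Z$ need not be generic, so Lemma~\ref{lem:generic} does not apply to it. Instead, we expand $\phi$ in the fibres around a section $U\to Z$ along which everything is regular. We do not need such a section through every point. It is enough to have one through some counterexample, and the next lemma provides it.

\begin{lem}\label{lem:selection}
Let $U\subset K^d$ be generic over $A$ and let $u\in U$. Let $X\subset K^m$ be non-empty and $(A\cup\{u\}\cup\RV)$-definable. Then there is a finite set $E\supset A$ such that $U$ is generic over $E$ and $X$ has a point with coordinates in $\acl(E,u)$.
\end{lem}

\begin{proof}
By (H2), we can choose the coordinates one at a time. So assume that $m=1$, and that $X$ is disjoint from $\acl(A,u)$. By (H1), the set $X$ contains a ball $c+\rv^{-1}(\xi)$ with $c\in\acl(A,u)$. Since $\acl(A,u)$ is a field, it is disjoint from $\rv^{-1}(\xi)$. By Lemma~\ref{lem:generic}(1), so is $\acl(A,u')$ for every $u'\in U$.

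Pick $e\in\rv^{-1}(\xi)$ and put $E=A\cup\{e\}$. For $u'\in U$, the tuple $(u',e)$ has dimension $d+1$ over $A$. So $u'$ has dimension $d$ over $E$, and $U$ is generic over $E$. The point $c+e$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:joint}]
The hypothesis is an $\RV$-definable condition on $u$, so it holds for all $u\in U$. Let $c_\alpha(u,z)$ be the Taylor coefficients of $\phi(u,\cdot)$ at $z$. They are $\RV$-definable functions of $(u,z)$. Write $R_i$ for the radii of $Z$.

Fix $u_0\in U$. Let $X$ be the set of $z\in Z$ such that $\phi$ is not $(r,M)$-bounded at $(u_0,z)$. Since $U$ is definable from $u_0$ and its radii, $X$ is $(\{u_0\}\cup\RV)$-definable. Suppose that it is non-empty. By Lemma~\ref{lem:selection} and (H2), there are a finite set $E$ over which $U$ is generic, and an $(E\cup\RV)$-definable map $g$, such that $z_0=g(u_0)\in X$.

We apply Lemma~\ref{lem:generic} over $E$. Since $Z$ is anchored, we get $g(U)\subset Z$ and $\|g_i\|_r\le R_i$. The functions $h_\alpha(u)=c_\alpha(u,g(u))$ satisfy $\|h_\alpha\|_r\le MR^{-\alpha}$. The coordinate function $z_i$ satisfies $\|z_i\|_r\le R_i$, again because $Z$ is anchored. By Lemma~\ref{lem:basic}, the map
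\[
\psi(u,z)=\sum_{|\alpha|<r}h_\alpha(u)(z-g(u))^\alpha
\]
satisfies $\|\psi\|_r\le M$ on $U\times Z$. The fibrewise bound at $g(u)$, together with \eqref{eq:lip} for $g$, gives
\[
|\phi(u,z)-\psi(u,z)|\le M|z-g(u)|_Z^r\le M\max(|z-z_0|_Z,|u-u_0|_U)^r.
\]
So the Taylor polynomial of $\psi$ at $(u_0,z_0)$ shows that $\phi$ is $(r,M)$-bounded there. This contradicts $z_0\in X$.
\end{proof}

\subsection{Generic projections of a ball}

\begin{lem}\label{lem:projection}
Let $B\subset K^n$ be an open ball. After a permutation of the coordinates, we have $B=U\times W$ where $U$ is generic and there is an $\RV$-definable map $g\colon U\to W$.
\end{lem}

\begin{proof}
Let $R$ be the radius of $B$. For $I\subset\{1,\dots,n\}$, let $B_I$ be the projection of $B$ to $K^I$. Let $e$ be the largest size of a set $I$ for which $B_I$ is generic. Consider the pairs of disjoint sets $I,J$ such that $\#I=e$, the ball $B_I$ is generic, and there is an $\RV$-definable map $g\colon B_I\to B_J$. Choose such a pair with $\#J$ maximal. We show that $I\cup J=\{1,\dots,n\}$.

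Suppose that $i\notin I\cup J$. Since $B_{I\cup\{i\}}$ is not generic, (H2) gives an $\RV$-definable function $c\colon B_I\to K$ that takes some value in $B_{\{i\}}$. Let $\mu=\max_{l\in I}|\partial_lc|$, with $\mu=0$ if $I$ is empty. If $\mu\le1$, then $c(B_I)\subset B_{\{i\}}$ by Lemma~\ref{lem:generic}, and we can add $i$ to $J$. So $\mu>1$.

Choose $l$ with $|\partial_lc|=\mu$, and put $I'=(I\setminus\{l\})\cup\{i\}$. Write points of $B_I$ as $(u',u_l)$, and points of $B_{I'}$ as $(u',y)$. The ball $c(B_I)$ has radius $\mu R$, so it contains $B_{\{i\}}$. By Lemma~\ref{lem:generic}(3), there is a unique map $h\colon B_{I'}\to B_{\{l\}}$ with
\[
c(u',h(u',y))=y.
\]
Since $c$ is $\mu$-Lipschitz and multiplies distances by $\mu$ in the $l$-th direction, $h$ is $1$-Lipschitz.

Let $(u',y)\in B_{I'}$ and $u_l=h(u',y)$. Then $y\in\acl(u',u_l)$. On the other hand $y\notin\acl(u')$, since otherwise (H1) would make $c(u',\cdot)$ constant on $B_{\{l\}}$. By exchange, $u_l\in\acl(u',y)$. Thus $B_{I'}$ is generic, and there is an $\RV$-definable function $\tilde h$ that agrees with $h$ at some point $p$.

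By Lemma~\ref{lem:generic}, the function $\tilde h$ is continuous on $B_{I'}$ and satisfies $c(u',\tilde h(u',y))=y$ throughout. Hence $\tilde h=h$ near $p$, and the partial derivatives of $\tilde h$ at $p$ have norm at most $1$. By Lemma~\ref{lem:generic}(2), $\tilde h$ maps $B_{I'}$ into $B_{\{l\}}$. Combining $\tilde h$ with $g$ gives an $\RV$-definable map $B_{I'}\to B_{J\cup\{l\}}$. This contradicts the maximality of $\#J$.
\end{proof}

\section{Atlases and the proof of the main theorems}\label{sec:atlas}

\subsection{Atlases}
The idea is to parametrize each fibre of a projection by anchored boxes, and to obtain a leaf by keeping the coordinates fixed while the base point moves. To control the difference of two leaves, we ask that the difference of two charts be bounded on a suitable anchored box. Proposition~\ref{prop:joint} then carries this bound from one fibre to the whole family.

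A \emph{coordinate system} on $K^d\times K^m$ is a pair of $\emptyset$-definable maps
\[
\boldsymbol\xi\colon K^d\times K^m\to\Xi,\qquad \mathbf z\colon K^d\times K^m\to\bigsqcup_{e\le m}K^e,
\]
where $\Xi$ is a finite product of copies of $\RV$ and $\Gamma_K$. The values of $\boldsymbol\xi$ are called \emph{labels}.

\begin{defn}\label{def:atlas}
Let $f$ be an $\RV$-family on $K^d\times K^m$. A coordinate system is an \emph{atlas of order $r$ over a box $U\subset K^d$, adapted to $f$,} if the following hold.
\begin{itemize}
\item[(A1)] For each label $\xi$ that occurs on $U\times K^m$ there is an anchored box $Z_\xi$ such that, for every $u\in U$, the map $\mathbf z(u,\cdot)$ is a bijection from $\{y\mid\boldsymbol\xi(u,y)=\xi\}$ onto $Z_\xi$. We write $a_\xi(u,\cdot)$ for its inverse, and call $a_\xi$ a \emph{chart}.
\item[(A2)] Each function $f_\theta(u,a_\xi(u,z))$ is $r$-regular on $U\times Z_\xi$.
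\item[(A3)] Let $y=a_\xi(u_0,z)$ and $y'=a_{\xi'}(u_0,z')$, with $u_0\in U$. There are an anchored box $Y\subset K^N$ with $N\le2m$, and linear maps $\ell,\ell'$ whose matrices have entries in $\{0,1\}$, such that
\[
(z,z')\in(\ell,\ell')(Y)\subset Z_\xi\times Z_{\xi'}
\]
and, on $U\times Y$,
\[
\|a_\xi(u,\ell t)-a_{\xi'}(u,\ell't)\|_r\le|y-y'|.
\]
\end{itemize}
When $d=0$, we speak of an \emph{atlas on $K^m$}.
\end{defn}

There are only finitely many possibilities for $N,\ell,\ell'$. So for a fixed coordinate system, these conditions are first order in the centre and the radii of $U$.

\begin{thm}\label{thm:atlas}
For every $r\ge1$ and every $\RV$-family $f$ on $K^n$, there is an atlas of order $r$ on $K^n$ adapted to $f$.
\end{thm}

We prove this by induction on $n$, for all $r$ and all 1-h-minimal theories at once. The case $n=0$ is trivial.

\subsection{Atlases in families}

\begin{lem}\label{lem:relative}
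Assume Theorem~\ref{thm:atlas} in dimension $m$. Let $f$ be an $\RV$-family on $K^d\times K^m$ and let $U\subset K^d$ be generic. Then some coordinate system is an atlas of order $r$ over $U$ adapted to $f$.
\end{lem}

\begin{proof}
Fix $u_1\in U$ and apply Theorem~\ref{thm:atlas} to the family $f_\theta(u_1,\cdot)$, in the language $\cL(u_1)$. Replacing $u_1$ by a variable in the defining formulas gives a coordinate system. By Lemma~\ref{lem:generic}(1), it defines an atlas adapted to $f_\theta(u,\cdot)$ on the fibre over each $u\in U$. The set of labels does not depend on $u$. Neither does the box attached to a label, since anchored boxes are $\RV$-definable. This gives (A1).

The maps in (A2) and (A3) are restrictions of $\RV$-definable maps, and they satisfy the required bounds on one fibre. Proposition~\ref{prop:joint} gives the same bounds on $U\times Z_\xi$ and on $U\times Y$.
\end{proof}

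Let $B=U\times W\subset K^e\times K^{n-e}$ be an open ball of radius $R$, where the coordinates may have been permuted. We say that $B$ is \emph{good} for a coordinate system on $K^e\times K^{n-e}$, with respect to $r$ and $f$, if the system is an atlas of order $r$ over $U$ adapted to $f$, and moreover the following holds.
\begin{itemize}
\item[(A4)] If a chart $a_\xi$ takes some value in $W$, then $\|a_\xi-y\|_r\le R$ for all $y\in W$.
\end{itemize}
By \eqref{eq:lip}, such a chart takes all its values in $W$. We call $e$ the \emph{rank} of the coordinate system, and regard the permutation as part of it.

\begin{lem}\label{lem:good}
Assume Theorem~\ref{thm:atlas} in all dimensions less than $n$. Fix $r$, an $\RV$-family $f$ on $K^n$, and $1\le d\le n$. There are a $\emptyset$-definable set $D\subset K^n$ of dimension less than $d$, and finitely many coordinate systems of rank at least $d$, such that every open ball disjoint from $D$ is good for one of them.
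\end{lem}

\begin{proof}
Being good for a given coordinate system is a $\emptyset$-definable condition on a ball. By saturation, it therefore suffices to treat one open ball $B$ that is disjoint from all $\emptyset$-definable sets of dimension less than $d$.

Write $B=U\times W$ and choose $g\colon U\to W$ as in Lemma~\ref{lem:projection}, with $U\subset K^e$. The points $(u,g(u))\in B$ have dimension $e$, so $e\ge d$. Since $g(U)\subset W$, Lemma~\ref{lem:generic}(2) and (3) give $\|g-y\|_r\le R$ for all $y\in W$.

The functions $(u,y)\mapsto y_i-g_i(u)$ belong to an $\RV$-family, which we add to $f$. Take an atlas over $U$ adapted to the enlarged family, by Lemma~\ref{lem:relative}. If $a_\xi$ takes a value in $W$, then $|a_\xi-g|<R$ at that point. The components of $a_\xi-g$ are $r$-regular, so $\|a_\xi-g\|_r\le R$. This gives (A4).
\end{proof}

\subsection{Existence of atlases}

\begin{proof}[Proof of Theorem~\ref{thm:atlas}]
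Let $n\ge1$. Apply Lemma~\ref{lem:good} with $d=1$ and with order $r+1$, and put $C=D\cup\{0\}$. This is a finite $\emptyset$-definable set. Its complement is the disjoint union of the maximal balls disjoint from $C$. Such a ball $B$ is open, and its radius $R$ is its distance to $C$.

\textbf{Step 1: the charts.} Given $B$, take the first of the finitely many coordinate systems for which it is good. Write $B=U\times W$, and let $\pi$ be the projection to the first factor. As in \cite[Lem.\,2.5.4]{CHR}, let $c_B$ be the average of the points of $C$ at distance $R$ from $B$. Since the residue characteristic is zero, $B-c_B\subset B_{\le R}(0)$. So $U_0=U-\pi(c_B)$ is anchored.

For each chart $a_\xi$ with values in $W$, define a chart on $U_0\times Z_\xi$ by
\[
b(p,z)=\big(p+\pi(c_B),\ a_\xi(p+\pi(c_B),z)\big).
\]
We also regard each point of $C$ as a chart on $K^0$, and put $R=0$ for it. These charts are injective, and their images partition $K^n$.

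They can be labelled $\emptyset$-definably. Indeed, the averages of subsets of $C$ form a finite set, which injects into a power of $\RV$ by (H2). The anchored box $B-c_B$ is coded by $R$ and by $n$ elements of $\RV$. To these data we append the index of the chosen coordinate system and the label $\xi$. Conditions (A1) and (A2) now hold. By (A4), we also have
\begin{equation}\label{eq:chart}
\|b-x\|_{r+1}\le R\qquad\text{for every $x$ in the image of $b$.}
\end{equation}

It remains to check (A3) for two points $x,x'$, lying in the images of charts $b,b'$. Put $\delta=|x-x'|$. If $\delta=0$, we take for $Y$ the domain of $b$, with $\ell=\ell'$ the identity. So assume that $\delta\ne0$.

\textbf{Step 2: points in different balls.} Suppose that $x$ and $x'$ do not lie in one ball disjoint from $C$. Then the radii attached to $b$ and $b'$ are at most $\delta$. Take for $Y$ the product of the domains of $b$ and $b'$, and for $\ell,\ell'$ the two projections. We have
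\[
b\circ\ell-b'\circ\ell'=(b-x)\circ\ell-(b'-x')\circ\ell'+(x-x'),
\]
and the required bound follows from \eqref{eq:chart}.

\textbf{Step 3: points in the same ball.} Suppose that $x=(u,y)$ and $x'=(u',y')$ lie in the same maximal ball $B$, so that $\delta<R$. Write $y=a_\xi(u,z)$ and $y'=a_{\xi'}(u',z')$, and put $y''=a_{\xi'}(u,z')$. By (A4) and \eqref{eq:lip} we have $|y''-y'|\le|u-u'|$. Hence $|y-y''|\le\delta$.

Apply (A3) for the atlas over $U$ to the points $y,y''$ in the fibre over $u$. This gives $Y_0,\ell_0,\ell'_0$. Let $H$ be the open ball of radius $\delta$ around $u'-u$, which is anchored. Put
\[
Y=U_0\times H\times Y_0,\qquad \ell(p,\eta,t)=(p,\ell_0t),\qquad \ell'(p,\eta,t)=(p+\eta,\ell_0't).
\]
Then $Y$ is an anchored box of dimension at most $2n$. The pair $(\ell,\ell')$ maps $Y$ into the product of the domains of $b$ and $b'$, and its image contains the pair of coordinates of $x$ and $x'$. Finally, $b\circ\ell-b'\circ\ell'$ equals
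\[
\big[b(p,\ell_0t)-b'(p,\ell_0't)\big]-\big[b'(p+\eta,\ell_0't)-b'(p,\ell_0't)\big].
\]
The first bracket is bounded to order $r$ by $|y-y''|\le\delta$, by the choice of $Y_0$. The second is bounded to order $r$ by $\delta$, by \eqref{eq:chart}, Lemma~\ref{lem:difference} and Lemma~\ref{lem:basic}(2). This proves (A3).
\end{proof}

\subsection{From atlases to stratifications}
An atlas over $U$ partitions $U\times K^m$ into the graphs of the maps $\gamma=a_\xi(\cdot,z)$, for $z\in Z_\xi$. Restricting the bounds in (A2) and (A3) to fixed $z$ and $t$ shows that the functions $f_\theta(u,\gamma(u))$ and the differences $\gamma-\gamma'$ are $r$-regular. If a ball $B=U\times W$ is good, then by (A4) the graphs that meet $B$ form a foliation of $B$ of order $r$ adapted to $f$.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
By Lemma~\ref{lem:relative} and saturation, there are a $\emptyset$-definable set $D$ of dimension less than $d$ and finitely many coordinate systems, such that one of them is an atlas over any given box disjoint from $D$. Now apply the preceding remark.
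\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose sets $D_n,D_{n-1},\dots,D_1$ in this order. To obtain $D_d$, apply Lemma~\ref{lem:good} to $d$ and to the family consisting of $f$ and the characteristic functions of $D_{d+1},\dots,D_n$. Before moving on, we are free to replace $D_d$ by any larger $\emptyset$-definable set of dimension less than $d$. Put
\[
X_d=\{0\}\cup D_1\cup\dots\cup D_{d+1}\quad(0\le d<n),\qquad X_n=K^n.
\]
Let $S_0=X_0$ and $S_d=X_d\setminus X_{d-1}$. Then $\dim S_d\le d$.

Let $B$ be an open ball, and let $d$ be least such that $B$ meets $S_d$. If $d=0$, we take the foliation by points. Otherwise $B$ is disjoint from $\{0\}\cup D_1\cup\dots\cup D_d$. So it has a foliation of order $r$ and of some rank $e\ge d$, which is adapted to $f$ and to the characteristic functions of $D_{d+1},\dots,D_n$. These characteristic functions are constant on leaves, so every leaf lies in one stratum. Some leaf lies in $S_d$, which forces $e=d$.
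\end{proof}

\section{Some corollaries}\label{sec:corollaries}

In this section $K$ need not be saturated. Let $(S_d)_d$ be a t-stratification of order $r\ge2$ adapted to $f$. On each open ball we use the foliation from the definition.

\subsection{Quadratic error terms}

\begin{lem}\label{lem:geometry}
The following hold.
\begin{enumerate}
\item Every $x\in K^n$ has a nearest point in each skeleton $X_l$.
\item Near any of its points, $S_d$ coincides with a leaf of rank $d$.
\item Let $B$ be an open ball of radius $R$. For $x=(u,y)\in B$, let $c_\alpha(x)$ be the Taylor coefficients at $u$ of the leaf through $x$. Then
\[
|c_\alpha(x)-c_\alpha(x')|\le|x-x'|R^{-|\alpha|}\qquad(x,x'\in B,\ |\alpha|<r).
\]
\end{enumerate}
\end{lem}

\begin{proof}
First note that if the foliation of $B$ has rank $d$, then $S_d\cap B$ is a finite union of leaves, because $\dim S_d\le d$.

For (1), assume that $x\notin X_l$. Take $p\in X_l$ and let $B=B_{<|x-p|}(x)$. If $B$ is disjoint from $X_l$, we are done. Otherwise its foliation has rank $d\le l$. Since leaves are $1$-Lipschitz, a nearest point to $x$ on any leaf lies in the fibre through $x$. So there is a nearest point $p'\in S_d\cap B$. Replace $p$ by $p'$. The new ball is disjoint from $X_d$, so this process terminates.

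For (2), a point of $S_d$ has a neighbourhood disjoint from the lower strata, by (1). The finitely many leaves of $S_d$ in such a ball stay at constant distance from each other, by (F2).

For (3), let $\gamma,\gamma'$ be the leaves through $x=(u,y)$ and $x'=(u',y')$. Then $|\gamma(u)-\gamma'(u)|\le|x-x'|$. So (F2) compares the coefficients of $\gamma$ and $\gamma'$ at $u$. By (F1) and Lemma~\ref{lem:basic}(3), the coefficients of $\gamma'$ at $u$ and $u'$ differ by at most $|u-u'|R^{-|\alpha|}$.
\end{proof}

\begin{cor}\label{cor:quadratic}
Let $d\ge1$, let $x_0\notin X_{d-1}$, and put $R=\dist(x_0,X_{d-1})$ and $B=B_{<R}(x_0)$. There are a linear subspace $V\subset K^n$ of dimension at least $d$, and a definable bijection $\varphi\colon B\to B$ fixing $x_0$, such that
\[
|\varphi(x)-\varphi(x')-(x-x')|\le|x-x'|\,\frac{\max(|x-x_0|,|x'-x_0|)}{R}
\]
for all $x,x'\in B$, and such that the following holds for every $\lambda\le1$. If $x,x'\in B_{<\lambda R}(x_0)$ and $x-x'\in V$, then $\varphi(x)$ and $\varphi(x')$ lie in the same stratum, and $\rv_\lambda f_\theta(\varphi(x))=\rv_\lambda f_\theta(\varphi(x'))$ for all $\theta$.
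\end{cor}

\begin{proof}
Write $x_0=(u_0,y_0)$, and let $\gamma_y$ be the leaf through $(u_0,y)$. Let $L=D\gamma_{y_0}(u_0)$, so that $|L|\le1$, and let $V$ be the graph of $L$. Define
\[
\varphi\big(u,\,y+L(u-u_0)\big)=(u,\gamma_y(u)).
\]
This is a bijection of $B$ which maps the cosets of $V$ to the leaves. The last assertion therefore follows from \eqref{eq:lip}.

If $x,x'$ correspond to $(u,y),(u',y')$, then $|x-x'|=\max(|u-u'|,|y-y'|)$. The expression $\varphi(x)-\varphi(x')-(x-x')$ has first component zero, and its second component is the sum of
\begin{gather*}
(\gamma_y-\gamma_{y'})(u)-(\gamma_y-\gamma_{y'})(u_0),\\
\gamma_{y'}(u)-\gamma_{y'}(u')-D\gamma_{y'}(u')(u-u'),\\
(D\gamma_{y'}(u')-L)(u-u').
\end{gather*}
By (F2), (F1) and Lemma~\ref{lem:geometry}(3) respectively, these have norm at most $|y-y'||u-u_0|/R$, $|u-u'|^2/R$ and $|x'-x_0||u-u'|/R$.
\end{proof}

In particular, $\varphi$ preserves leading terms of differences, and it maps every ball around $x_0$ in $B$ onto itself. So $(S_d)_d$ is a t-stratification in the sense of \cite{Hal}, which reflects the maps $\rv\circ f_\theta$.

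\subsection{Lipschitz stratifications}
By Lemma~\ref{lem:geometry}(2), the stratum through a point $x$ has a tangent space $T_x$. A map $v$ from a subset of $K^n$ to $K^n$ is a \emph{stratified vector field} if $v(x)\in T_x$ for all $x$. We do not require it to be definable.

\begin{cor}\label{cor:lipschitz}
Let $L\in\Gamma_K$. Every $L$-Lipschitz stratified vector field on a skeleton $X_d$ extends to an $L$-Lipschitz stratified vector field on $K^n$.
\end{cor}

\begin{proof}
We induct on $d$. For $d=0$ the field is zero. Let $d\ge1$ and let $v$ be given on $X_d$. After subtracting an extension of $v|_{X_{d-1}}$, we may assume that $v$ vanishes on $X_{d-1}$.

Let $B'$ be a maximal ball disjoint from $X_d$. Choose a point $p\in X_d$ nearest to $B'$, taking it in $X_{d-1}$ if possible. If $p\in X_{d-1}$, put $v=0$ on $B'$. Otherwise, let $R=\dist(p,X_{d-1})$ and $B=B_{<R}(p)$. Then $B'\subset B$ and $|v(p)|\le LR$. The foliation of $B$ has rank $d$. Let $w\in K^d$ be the base component of $v(p)$. For $x=(u,y)\in B$, put
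\[
v_B(x)=(w,D\gamma(u)w),
\]
where $\gamma$ is the leaf through $x$. This field is stratified, because leaves lie in strata. It takes the value $v(p)$ at $p$, by Lemma~\ref{lem:geometry}(2). It is $L$-Lipschitz, by Lemma~\ref{lem:geometry}(3). Put $v=v_B$ on $B'$.

In both cases $v$ is now $L$-Lipschitz on $B'\cup\{p\}$. Let $x,x'\in K^n$ be points that do not lie in a common ball $B'$. Let $p,p'\in X_d$ be the points chosen for them, with $p=x$ if $x\in X_d$, and likewise for $x'$. Then $|x-p|$, $|x'-p'|$ and $|p-p'|$ are all at most $|x-x'|$. Hence $|v(x)-v(x')|\le L|x-x'|$.
\end{proof}

\subsection{Real, complex and $p$-adic sets}
Let $F$ be one of the following, in a language $\cL_0$ that names all its elements:
\begin{enumerate}
\item $\RR$ with a polynomially bounded o-minimal structure,
\item $\CC$ with its field structure,
\item a finite extension of $\QQ_p$ with a 1-h-minimal structure, for instance the semi-algebraic or subanalytic one.
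\end{enumerate}
We write $|\cdot|_F$ for the usual absolute value and for the maximum norm on $F^n$. Distances in the next statement are taken for this norm.

\begin{cor}\label{cor:local}
Let $Z\subset F^n$ be definable and let $r\ge2$. There is a definable partition $S_0,\dots,S_n$ of $F^n$, with $S_0\ne\emptyset$ and $\dim S_d\le d$, such that for every $k$ there is a constant $C>1$ with the following property.

Let $d\ge1$ and $x_0\in S_d$, and let $\rho\in|F^\times|_F$ be at most $\dist(x_0,X_{d-1})$. Let $x_1,\dots,x_k$ be within distance $\rho/C$ of $x_0$. Let $\Sigma_i$ be the set of the form $S_e\cap Z$ or $S_e\setminus Z$ that contains $x_i$. Then there are a coordinate projection $\pi\colon F^n\to F^d$ and polynomial maps
\[
P_i(t)=x_i+\sum_{0<|\alpha|<r}p_{i,\alpha}t^\alpha,\qquad\pi(P_i(t))=\pi(x_i)+t,
\]
such that for all $i,j,\alpha$ and all $|t|_F\le\rho/C$,
\begin{gather*}
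|p_{i,\alpha}|_F\le C\rho^{1-|\alpha|},\qquad |p_{i,\alpha}-p_{j,\alpha}|_F\le C|x_i-x_j|_F\,\rho^{-|\alpha|},\\
\dist(P_i(t),\Sigma_i)\le C|t|_F^r\,\rho^{1-r}.
\end{gather*}
\end{cor}

For $r=k=2$ and $x_1=x_0$, this is a uniform version of Verdier's condition (w). For larger $r$ it imposes the same kind of control on the higher jets of the strata.

\begin{proof}
Let $K$ be a non-principal ultrapower of $F$ over $\mathbb N$. Let $\cO_K$ be the ring of elements whose absolute value is bounded by a real number, and let $\cL$ be $\cL_0$ with a predicate for $\cO_K$. Then $K$ has equicharacteristic zero, and its theory is 1-h-minimal. In the three cases this is \cite[Thm.\,6.3.4]{CHR}, \cite[Sec.\,6.2]{CHR} and \cite[Thm.\,2.2.7]{CHRV}.

In every model of this theory, $\cL$ and $\cL_0$ give the same algebraic closure. In the first case this follows from quantifier elimination for $T$-convex fields \cite{DL}, and in the second from quantifier elimination for algebraically closed valued fields. In the third case $\cO_K$ is the pullback of a predicate on the original value group, so \cite[Cor.\,4.1.17]{CHR} and \cite[Prop.\,2.6.4]{CHRV} apply, as in \cite[Sec.\,4.1]{Ver}. By compactness, every $\emptyset$-definable set lies in an $\cL_0$-definable set of the same dimension. We can therefore take all the sets $D_d$ in the proof of Theorem~\ref{thm:main} to be $\cL_0$-definable. This gives a t-stratification of order $r$, adapted to the characteristic function of $Z$, which comes from a partition of $F^n$.

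Suppose that for some $k$ no constant works. Counterexamples for $C=2,3,\dots$ give a counterexample in $K$ with $C$ infinite. Let $R\in\Gamma_K^\times$ be the valuation of an element of absolute value $\rho$. The ball $B_{<R}(x_0)$ is disjoint from $X_{d-1}$ and contains the $x_i$. Its foliation has rank $d$. Let $P_i$ be the Taylor polynomial at $x_i$ of the parametrization $u\mapsto(u,\gamma(u))$ of the leaf through $x_i$. By (F1) and Lemma~\ref{lem:geometry}(3), the three inequalities hold for the valuation, without the factor $C$. Since $C$ is infinite, $|a|\le|b|$ implies $|a|_F\le C|b|_F$. So they hold as stated, which is a contradiction.
\end{proof}

\section{Some further questions}\label{sec:questions}

\subsection{Infinite order}
In general the stratification has to depend on $r$. Le Gal and Rolin constructed a polynomially bounded o-minimal structure with a definable function of one variable that is not $C^\infty$ outside any finite set \cite{LR}. In the corresponding $T$-convex field, no single stratification is adapted to this function for all orders.

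\begin{question}
Let $K$ be a Henselian field of equicharacteristic zero with analytic structure. Is there one stratification that has order $r$ for every $r$, and can its leaves be taken analytic? For algebraically closed $K$ see \cite{CH}, where the question of analytic leaves over other fields is raised.
\end{question}

\subsection{Local fields}
Corollary~\ref{cor:local} concerns finitely many points at a time, and it does not produce a foliation over $F$.

\begin{question}
Can the constant in Corollary~\ref{cor:local} be taken independent of $k$? Over $\RR$, are there local trivializations along the strata that are bi-Lipschitz, and whose derivatives up to order $r$ along the strata are Lipschitz?
\end{question}

\end{document}
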